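\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\sU}{\mathcal U}
\newcommand{\sS}{\mathcal S}
\newcommand{\sR}{\mathcal R}
\newcommand{\vn}{\vec n}
\newcommand{\vm}{\vec m}
\newcommand{\dK}{d_{\mathbb K}}
\newcommand{\jt}{\mathrm{JT}}
\newcommand{\J}{\mathrm J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\Lip}{Lip}

\title{An interlacing inequality for dual spaces of James type}
\author{Claude}
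\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Jackson, Krause and Sar\i\ that $c_0$ does not coarsely embed into dual spaces with conditional spreading bases, quasi-reflexive spaces, or dual generalized James spaces, and that the Kalton graphs do not equi-coarsely embed into the James tree space. All of them follow from one inequality, proved with an ordinary ultrafilter. Their theorem on generalized James tree spaces turns out to be false as stated. We find the missing hypothesis, prove the theorem under it, and show that it is necessary.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns separable dual Banach spaces which contain no coarse copy of $c_0$. Since every separable metric space bi-Lipschitz embeds into $c_0$ \cite{A}, these are the separable duals which are not {\em coarsely universal}. Kalton \cite{K} showed, by means of his interlacing graphs, that a coarsely universal space cannot be reflexive and cannot have all its iterated duals separable. Being a separable dual is not in itself an obstruction: Sar\i\ \cite{S}, answering a question from \cite{BLPP}, recently found a coarse-Lipschitz embedding of $c_0$ into such a space.

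Lancien, Petitjean and Proch\'azka \cite{LPP} proved that the Kalton graphs do not equi-coarsely embed into the James space. Jackson, Krause and Sar\i\ \cite{JKS} then treated several classes of spaces modeled on the James space and on the James tree space $\jt$. Their proofs use an asymptotic linearization theorem, Ramsey ultrafilters, an absoluteness argument to remove the continuum hypothesis and, for tree spaces, a reduction of the embedding to finitely many branches.

We use a single inequality instead. Taking weak$^*$ limits in one variable at a time, write a Lipschitz map from a Kalton graph into a dual space $X$ as a constant $f_0$ plus $k$ increments. The $i$th increment is weak$^*$ null in $X$, but it leaves a {\em residue} $z_i(f)$ in $X^{**}$. For each of our spaces there is a seminorm $\nu$ such that
\begin{equation}\label{star}
\Lim_{\vn}\|f(\vn)\|\le \Lip(f)+\|f_0\|+\sum_{i=1}^k\nu(z_i(f)).\tag{$*$}
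\end{equation}
The point is that {\em $f_0$ and the residues are linear in $f$}. The non-embedding theorems follow by applying \eqref{star} to a difference of two maps whose residues nearly cancel (Proposition \ref{apply}).

In this way we show that {\em $c_0$ does not coarsely embed into a dual space with a conditional spreading basis, a separable quasi-reflexive dual, or a generalized James space with no linear copy of $c_0$} (Theorems \ref{spreading}, \ref{quasi} and \ref{james}), and that {\em the Kalton graphs do not equi-coarsely embed into $\jt$} (Theorem \ref{JT}). These contain Theorems 21, 22, 29 and Corollary 32 of \cite{JKS}. For $\jt$ no analysis of branches is needed, since \eqref{star} follows in a few lines from the reflexivity of $\jt^{**}/\jt$.

Theorem 31 of \cite{JKS} asserts that the Kalton graphs do not equi-coarsely embed into the generalized James tree space $\jt(e_i)$ whenever $\ell_\infty^n$'s do not belong to the asymptotic structure of $[e_i]$. {\em We cannot prove this as stated, because it is false.} It fails for an $\ell_2$-sum of spaces $\ell_1^n$ (Example \ref{example}). Under the same hypothesis we prove that {\em the conclusion holds if and only if the basis satisfies a domination condition} (Theorem \ref{tree}). Thus we obtain the theorem in every case in which it is true. The condition is automatic for subsymmetric bases, and for all generalized James spaces, so Corollary 28 of \cite{JKS} is recovered in full. When the condition fails, we do not know whether $\jt(e_i)$ can be coarsely universal.

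Several ingredients are borrowed. Iterated ultrafilter limits, the testing of a norming functional on an interlacing tuple, and the maps $f^A$ below are from \cite{K}. Decompositions into increments appear in \cite{BLS,LPP,JKS}. Comparing tuples that differ only on an interval chosen by pigeonhole is from \cite{LPP}, and matching finitely many functionals on the increments of $f^A$ and $f^B$ is from \cite{JKS}. Lemma \ref{separate} is the familiar interchange of limits for stable functions (cf.\ \cite{KM}). What we add is the inequality \eqref{star}, its proofs for tree spaces, and the domination condition.

\section{Preliminaries}

\subsection{Coarse embeddings and the Kalton graphs}
Banach spaces are real. A map $\phi$ from a metric space into a Banach space is a {\em coarse embedding} if
\[
\rho(d(x,y))\le\|\phi(x)-\phi(y)\|\le\omega(d(x,y))
\]
for some nondecreasing $\rho,\omega:[0,\infty)\to[0,\infty)$ with $\rho$ unbounded. A family of maps is an {\em equi-coarse embedding} if one pair $\rho,\omega$ serves for all of them.

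The {\em Kalton graph} $[\N]^k$ consists of the increasing $k$-tuples. Distinct $\vn,\vm$ are adjacent if $n_1\le m_1\le n_2\le\dots\le n_k\le m_k$ or vice versa. By \cite[Proposition 2.2]{LPP}, the graph metric is
\begin{equation}\label{metric}
\dK(\vn,\vm)=\max\big\{\big||\vn\cap I|-|\vm\cap I|\big| : I\subseteq\N\text{ an interval}\big\}.
\end{equation}
In particular, Lipschitz maps on $[\N]^k$ are bounded, and $\vn\mapsto\sum_i\one_{[1,n_i]}$ embeds $[\N]^k$ into $c_0$ with distortion at most $2$.

\subsection{Iterated limits and residues}
Fix a nonprincipal ultrafilter $\sU$ on $\N$. For a map $F$ from $[\N]^k$ into a compact Hausdorff space put
\[
\Lim_{\vn}F(\vn)=\lim_{n_1\to\sU}\cdots\lim_{n_k\to\sU}F(\vn).
\]
This is the limit along an ultrafilter on $[\N]^k$, to which the words {\em almost all} refer. In $\Lim_{\vn,\vm}$ the variables are ordered $n_1,m_1,\dots,n_k,m_k$, so almost all pairs $\vn,\vm$ are adjacent.

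\begin{lemma}\label{separate}
Let $K_1,K_2$ be compact Hausdorff spaces and let $\Phi:K_1\times K_2\to\R$ be bounded and separately continuous. For all $y:[\N]^k\to K_1$ and $w:[\N]^k\to K_2$,
\[
\Lim_{\vn,\vm}\Phi(y(\vn),w(\vm))=\Phi(\Lim y,\Lim w).
\]
\end{lemma}

\begin{proof}
Each of the $2k$ limits moves only one argument of $\Phi$.
\end{proof}

From now on $X$ is a Banach space with a predual $Y$. By this we mean a closed subspace $Y\subseteq X^*$ such that the canonical map $X\to Y^*$ is an onto isomorphism. For bounded $f:[\N]^k\to X$ and $0\le i\le k$ let
\[
f_i(\vn)=\lim_{n_{i+1}\to\sU}\cdots\lim_{n_k\to\sU}f(\vn)\quad\text{in }\sigma(X,Y).
\]
Thus $f_i$ depends only on $n_1,\dots,n_i$, the map $f_0$ is constant, and $f_k=f$. For $1\le i\le k$, the {\em increments} and {\em residues} of $f$ are
\[
\Delta_if=f_i-f_{i-1},\qquad z_i(f)=\Lim_{\vn}\Delta_if(\vn)\quad\text{in }\sigma(X^{**},X^*).
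\]
Since $\Delta_if(\vn)\to0$ in $\sigma(X,Y)$ as $n_i\to\sU$, the residues lie in $Y^\perp\subseteq X^{**}$.

If $X$ has a boundedly complete basis or finite dimensional decomposition, with partial sum projections $P_p$, we use the standard predual $Y=\overline{\bigcup_pP_p^*X^*}$. On bounded sets, $\sigma(X,Y)$ is then coordinatewise convergence.

\begin{lemma}\label{hump}
In this situation, let $\ep>0$. For almost all $\vn,\vm$ there are $q_0<p_1<q_1<\dots<p_k<q_k$ such that $x=f(\vn)-f(\vm)$ satisfies, for all $i$,
\[
\|P_{p_i}x-(f_i(\vn)-f_{i-1}(\vm))\|<\ep,\qquad \|P_{q_i}x-(f_i(\vn)-f_i(\vm))\|<\ep.
\]
Hence the blocks $g_i=(P_{p_i}-P_{q_{i-1}})x$ and $g_i'=(P_{q_i}-P_{p_i})x$ are within $2\ep$ of $\Delta_if(\vn)$ and $-\Delta_if(\vm)$, respectively.
\end{lemma}

\begin{proof}
Fix the variables up to and including $n_i$. In the remaining ones, $x$ tends coordinatewise to $v=f_i(\vn)-f_{i-1}(\vm)$. Choose $p_i>q_{i-1}$ with $\|P_{p_i}v-v\|<\ep$, and note that $P_{p_i}x\to P_{p_i}v$ in norm. Choose $q_i$ in the same way after fixing $m_i$, and $q_0$ before fixing any variable.
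\end{proof}

\section{The interlacing inequality}

\begin{definition}
A seminorm $\nu$ on $Y^\perp$ {\em controls} $X$ if \eqref{star} holds for every $k$ and every Lipschitz map $f:[\N]^k\to X$.
\end{definition}

\begin{prop}\label{apply}
Suppose that $\nu$ controls $X$.

(i) If $X$ and $(Y^\perp,\nu)$ are separable, then $c_0$ does not coarsely embed into $X$.

(ii) Let $f:[\N]^M\to X$ be Lipschitz, with $\|f(\vn)-f(\vm)\|\ge\rho(\dK(\vn,\vm))$ for all $\vn,\vm$. Then every interval $I\subseteq\{1,\dots,M\}$ with $k$ elements satisfies
\[
\rho(k)\le2\Lip(f)+2\sum_{i\in I}\nu(z_i(f)).
\]
\end{prop}

\begin{proof}
(i) Let $\phi:c_0\to X$ be a coarse embedding and fix $k$. For $A\subseteq\N$ put
\[
f^A(\vn)=\phi\Big(\sum_{i=1}^k\one_{A\cap[1,n_i]}\Big).
\]
Then $\Lip(f^A)\le\omega(1)$, and for $A\ne B$ we have $\|f^A(\vn)-f^B(\vn)\|\ge\rho(k)$ once $n_1\ge\min(A\triangle B)$. There are uncountably many sets $A$, so by separability some $A\ne B$ satisfy
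\[
\|f^A_0-f^B_0\|+\sum_{i=1}^k\nu\big(z_i(f^A)-z_i(f^B)\big)\le1.
\]
Now \eqref{star} for $f^A-f^B$ gives $\rho(k)\le2\omega(1)+1$, which fails for large $k$.

(ii) Split each tuple in $[\N]^{M+k}$ into consecutive parts $\vec a,\vec p,\vec q,\vec c$, where $\vec a$ has length $\min I-1$ and $\vec p,\vec q$ have length $k$. Put
\[
g(\vec a,\vec p,\vec q,\vec c\,)=f(\vec a,\vec p,\vec c\,)-f(\vec a,\vec q,\vec c\,).
\]
Then $\Lip(g)\le2\Lip(f)$, $g_0=0$, and $\|g\|\ge\rho(k)$ everywhere by \eqref{metric}. A variable on which a map does not depend inserts a zero in its list of residues. So if the list for $f$ is $(z',z_I,z'')$, where $z_I=(z_i(f))_{i\in I}$, then the list for $g$ is
\[
(z',z_I,0,z'')-(z',0,z_I,z'')=(0,z_I,-z_I,0).
\]
Apply \eqref{star} to $g$.
\end{proof}

\section{Coarse non-universality in the presence of a spreading basis}

A basis is {\em spreading} if it is equivalent to all its subsequences. After renorming we may assume that it is normalized and that the equivalences are isometric. We use two facts about a conditional spreading basis $(x_j)$ from \cite{FOSZ} (see Theorem 2.3 there). The summing functional $S(\sum a_jx_j)=\sum a_j$ is bounded, and $(x_j)$ is boundedly complete if its closed span has no linear copy of $c_0$.

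\begin{theorem}\label{spreading}
A dual space $X$ with a conditional spreading basis $(x_j)$ contains no coarse copy of $c_0$.
\end{theorem}

\begin{proof}
A separable dual has no linear copy of $c_0$, so the basis is boundedly complete. By Proposition \ref{apply}(i) it suffices to show that $\nu(z)=3|z(S)|$ controls $X$.

First, deleting a block of sum zero does not increase the norm \cite[Lemma 2.4]{FOSZ}. Indeed, let $u<y<u'$ be finite blocks with $S(y)=0$, and let $\tau$ be the right shift. Then $y=v-\tau v$ for a finitely supported $v$. The vectors $u+\tau^jy+\tau^Nu'$, $1\le j\le N$, have norm $\|u+y+u'\|$, and their average is within $2\|v\|/N$ of $u+\tau^Nu'$, which has norm $\|u+u'\|$.

Now take $g_i,g_i'$ from Lemma \ref{hump}. The successive blocks $g_i-S(g_i)x_{p_i}$ and $g_i'-S(g_i')x_{q_i}$ have sum zero. Deleting those of the second kind gives
\[
\Big\|\sum_ig_i\Big\|\le\Big\|\sum_i(g_i+g_i')\Big\|+\sum_i\big(2|S(g_i)|+|S(g_i')|\big).
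\]
Replace the blocks by the increments they approximate, take $\Lim_{\vn,\vm}$, and let $\ep\to0$. We get $\Lim\|f(\vn)-f_0\|\le\Lip(f)+3\sum_i|z_i(f)(S)|$.
\end{proof}

\section{Coarse non-universality of spaces with a small bidual}

The next theorem, which is also a case of Kalton's theorem on iterated duals \cite{K}, applies when $X$ has a boundedly complete basis whose biorthogonal functionals span a subspace of finite codimension in $X^*$.

\begin{theorem}\label{quasi}
If $X$ is separable and $Y^\perp$ is finite dimensional, then $X$ contains no coarse copy of $c_0$.
\end{theorem}

This follows from Proposition \ref{apply}(i) and the proposition below. Note that $Y^\perp$ is isomorphic to $X^{**}/X$.

\begin{prop}\label{coreflexive}
If $Y^\perp$ is reflexive, then its norm controls $X$.
\end{prop}

\begin{proof}
Let $x^*(\vn)\in B_{X^*}$ norm $f(\vn)$. For adjacent $\vn,\vm$,
\[
\|f(\vn)\|\le\Lip(f)+\langle x^*(\vn),f(\vm)\rangle\le\Lip(f)+\|f_0\|+\sum_{i=1}^k\langle x^*(\vn),\Delta_if(\vm)\rangle.
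\]
We compute $\Lim_{\vn,\vm}$ of the $i$th summand. The limits in the variables after $m_i$ replace $x^*(\vn)$ by some $y(\vn)\in B_{X^*}$. The limit in $m_i$ then replaces $\Delta_if(\vm)$ by some $w(\vm)\in Y^\perp$, and $\Lim w=z_i(f)$. Regard $y(\vn)$ as a functional on $Y^\perp$. The balls of $Y^\perp$ and of its dual are weakly compact, and the pairing is separately weakly continuous. By Lemma \ref{separate}, the limit is $\langle\Lim y,z_i(f)\rangle\le\|z_i(f)\|$.
\end{proof}

\section{Non-embedding of the Kalton graphs into the James tree space}

Let $T$ be the binary tree, and let $|t|$ be the level of a node $t$, the root having level $0$. A {\em segment} $S$ is a finite interval of a branch, and $S(x)=\sum_{t\in S}x(t)$. The space $\jt$ is the completion of $c_{00}(T)$ under
\[
\|x\|=\sup_{\sS}\Big(\sum_{S\in\sS}S(x)^2\Big)^{1/2},
\]
where $\sS$ runs over the finite families of disjoint segments. Let $P_p$ be the restriction to the levels $\le p$. It is classical that this decomposition is boundedly complete and that $\jt^*/Y$ is isomorphic to a Hilbert space \cite{LS}. So $Y^\perp$ is reflexive.

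\begin{theorem}\label{JT}
There is no equi-coarse embedding of the Kalton graphs into $\jt$.
\end{theorem}

\begin{proof}
Suppose there is one, and let $f$ be its member defined on $[\N]^{k^2}$. Each block $g_i$ of Lemma \ref{hump} is normed by segments inside its own levels, so $\sum_i\|g_i\|^2\le\|f(\vn)-f(\vm)\|^2$. As $\|z_i(f)\|\le\Lim\|\Delta_if\|$, it follows that $\sum_i\|z_i(f)\|^2\le\omega(1)^2$. Divide $\{1,\dots,k^2\}$ into $k$ intervals of length $k$. One of them, $I$, has $\sum_{i\in I}\|z_i(f)\|^2\le\omega(1)^2/k$, and hence $\sum_{i\in I}\|z_i(f)\|\le\omega(1)$. Propositions \ref{coreflexive} and \ref{apply}(ii) give $\rho(k)\le4\omega(1)$ for every $k$, a contradiction.
\end{proof}

\section{Coarse non-universality of generalized James spaces}

Let $T$ now be either the binary tree or a single infinite branch. Let $E$ have a normalized unconditional basis $(e_i)$, which we index by $T$ through an enumeration compatible with the tree order. Write $e_S=e_{\min S}$, and let $X$ be the completion of $c_{00}(T)$ under
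\begin{equation}\label{norm}
\|x\|=\sup_{\sS}\Big\|\sum_{S\in\sS}S(x)e_S\Big\|_E.
\end{equation}
This is the space $\J(e_i)$ of \cite{BHO} when $T$ is a single branch, and $\jt(e_i)$ when $T$ is binary. Renorming $E$ only renorms $X$, so we assume that $(e_i)$ is $1$-unconditional.

\begin{theorem}\label{james}
The space $\J(e_i)$ contains a coarse copy of $c_0$ only if it contains a linear one.
\end{theorem}

We prove \eqref{star} for both trees at once. Let $\Gamma$ be the set of branches. A {\em ray} is a final part of a branch. Like segments, rays act on $X$ as functionals of norm one. For $w:\Gamma\to\R$ and a ray $R$, let $w(R)$ be the value of $w$ at the branch containing $R$. Put
\[
\|w\|_{(\ell)}=\sup_{\sR}\Big\|\sum_{R\in\sR}w(R)e_R\Big\|_E,\qquad Z=\{w:\|w\|_{(0)}<\infty\},
\]
where $\sR$ runs over the finite families of disjoint rays starting at levels $\ge\ell$. The closed balls of $Z$ are compact for pointwise convergence.

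For $z\in Y^\perp$ let $\hat z(b)=z(b)$, $b\in\Gamma$. A ray differs from its branch by a finite set, so $z(R)=\hat z(R)$. Since each map $x\mapsto\sum_{R\in\sR}R(x)e_R$ is a finite rank contraction, $\|\hat z\|_{(0)}\le\|z\|$.

\begin{prop}\label{control}
Suppose that the decomposition of $X$ into levels is boundedly complete and that the finitely supported functions are dense in $Z$. Then $\nu(z)=\|\hat z\|_{(0)}$ controls $X$.
\end{prop}

\begin{proof}
We follow the proof of Proposition \ref{coreflexive}, with the pairing replaced by
\[
\Phi(y,w)=\big\|\,|y|\wedge|w|\,\big\|_{(0)}.
\]
For $y\in Z$ this is continuous in $w\in\R^\Gamma$. That is clear for finitely supported $y$, and follows in general by density, since $|\Phi(y,w)-\Phi(y',w)|\le\|y-y'\|_{(0)}$. By symmetry, Lemma \ref{separate} applies to $\Phi$ on balls of $Z$.

{\em Step 1: cutting the segments.} Choose a family $\sS(\vn)$ which attains the supremum \eqref{norm} for $f(\vn)$ to within $1/n_1$. For $S\in\sS(\vn)$ put $\alpha_i=S(f_i(\vn))$ and $\beta_i=S(f_i(\vm))$. Then
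\begin{equation}\label{scalar}
|\alpha_k|\le\max_{1\le i\le k}|\alpha_i-\beta_{i-1}|+|\beta_0|+\sum_{i=1}^k\big(|\alpha_k-\alpha_i|\wedge|\beta_i-\beta_{i-1}|\big).
\end{equation}
To see this, take the first $j\ge1$ with $|\alpha_k-\alpha_j|\le|\beta_j-\beta_{j-1}|$ and write
\[
\alpha_k=(\alpha_j-\beta_{j-1})+\beta_0+\sum_{1\le i<j}(\beta_i-\beta_{i-1})+(\alpha_k-\alpha_j).
\]
Multiply \eqref{scalar} by $e_S$, sum over $S$, and take norms in $E$. Cutting off the top of a segment does not change $e_S$, so $\|\sum_S\max_i|S(P_{p_i}x)|e_S\|\le\|x\|$ for all $x$ and all $p_i$. By Lemma \ref{hump}, the first term of \eqref{scalar} therefore contributes at most $\Lip(f)+k\ep$ for almost all $\vn,\vm$. The second contributes at most $\|f_0\|$. It remains to show, for each $i$, that $\Lim_{\vn,\vm}\Psi\le\nu(z_i(f))$, where
\[
\Psi=\Big\|\sum_{S\in\sS(\vn)}\big(|S(g(\vn))|\wedge|S(h)|\big)e_S\Big\|,\qquad g=f-f_i,\quad h=\Delta_if(\vm).
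\]

{\em Step 2: the limit of the segments.} Fix $n_1,\dots,n_i$ and take limits in $n_{i+1},\dots,n_k$. Then $g(\vn)\to0$ coordinatewise. Let $S_t(\vn)$ be the member of $\sS(\vn)$ starting at $t$, or $\emptyset$ if there is none. Let $R_t$ be its pointwise limit as a subset of $T$, and let $y_t=\lim|S_t(\vn)(g(\vn))|$. The sets $R_t$ are disjoint, and each is either finite or a ray starting at $t$. If $R_t$ is finite then, $T$ being finitely branching, $S_t(\vn)=R_t$ almost always, and so $y_t=0$. Define $y:\Gamma\to\R$ by $y(R_t)=y_t$ for the rays $R_t$, and $y=0$ on all other branches.

We claim that $\|y\|_{(0)}\le\sup\|g\|$. Take finitely many disjoint rays $R_t'$, each in the same branch as a ray $R_t$, and a level $p$ at which all these $R_t$ and $R_t'$ have started. Almost always $S_t(\vn)$ contains the node of $R_t'$ at level $p$. Replace the part of $S_t(\vn)$ below that level by the corresponding part of $R_t'$. The new segments are disjoint and start at the nodes $\min R_t'$. Their absolute values at $g(\vn)$ still tend to $y_t$, because $P_pg(\vn)\to0$. Hence $\|\sum_ty_te_{R_t'}\|\le\sup\|g\|$, as claimed.

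{\em Step 3: the limit of $\Psi$.} Fix $m_1,\dots,m_i$ too, so that $h$ is fixed. The segments starting above level $p$ contribute at most $\|h-P_ph\|$ to $\Psi$, and $S_t(\vn)(h)\to R_t(h)$ for each of the finitely many $t$ with $|t|\le p$. Letting $p\to\infty$, we see that the limit of $\Psi$ in the variables after $m_i$ is at most $\Phi(y,\tilde h)$. Here $\tilde h(b)=R_t(h)$ if $b$ contains a ray $R_t$, and $\tilde h(b)=b(h)$ otherwise.

As $m_i\to\sU$, the vector $h$ tends in $\sigma(X^{**},X^*)$ to some $w(\vm)\in Y^\perp$, and so $\tilde h\to\hat w(\vm)$ pointwise. Both $y=y(\vn)$ and $\hat w(\vm)$ stay in a fixed ball of $Z$. By Lemma \ref{separate},
\[
\Lim_{\vn,\vm}\Psi\le\Lim_{\vn,\vm}\Phi(y(\vn),\hat w(\vm))=\Phi(\Lim y,\Lim\hat w)\le\|\Lim\hat w\|_{(0)}=\nu(z_i(f)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{james}]
If $\J(e_i)$ has no linear copy of $c_0$, then its unit vector basis is boundedly complete \cite{BHO}. There is only one branch, so $Z=\R$. Propositions \ref{control} and \ref{apply}(i) apply.
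\end{proof}

\section{The Kalton graphs and generalized James tree spaces}

We keep the notation of the previous section. The hypothesis of \cite{JKS} is that $\ell_\infty^n$'s do not belong to the asymptotic structure \cite{MMT} of $E$. For a $1$-unconditional basis it reads as follows.

\begin{itemize}
\item[(A)] For every $K$ there is $r$ for which the statement
\[
\forall\ell_1\ \exists v_1\ \cdots\ \forall\ell_r\ \exists v_r\qquad\|v_1+\dots+v_r\|\le K
\]
is false. Here $v_j\in E$ is required to be finitely supported on the levels $\ge\ell_j$ and to have norm at least $1$.
\end{itemize}
This is the isomorphic form of the hypothesis, which is the one used in \cite{JKS}. By James's blocking argument it is equivalent to the isometric form. Our domination condition says that little is lost by starting rays later.

\begin{itemize}
\item[(D)] There is $C$ such that $\|w\|_{(0)}\le C\|w\|_{(\ell)}$ for all $\ell$ and all finitely supported $w:\Gamma\to\R$.
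\end{itemize}

\begin{theorem}\label{tree}
Let $X$ be $\J(e_i)$ or $\jt(e_i)$, and assume (A). If (D) holds, the Kalton graphs do not equi-coarsely embed into $X$. If (D) fails, they all bi-Lipschitz embed into $X$ with distortion at most $12$.
\end{theorem}

\begin{corollary}
Assume (A). Then the Kalton graphs do not equi-coarsely embed into $\J(e_i)$. The same holds for $\jt(e_i)$ if $(e_i)$ is subsymmetric or, more generally, if there is $C$ such that $\|\sum a_je_{p_j}\|\le C\|\sum a_je_{q_j}\|$ for all scalars $a_j$ and all increasing sequences $(p_j),(q_j)$ with $p_j\le q_j$.
\end{corollary}

\begin{proof}
With one branch, $\|w\|_{(\ell)}=|w|$ for all $\ell$. In the second case, given disjoint rays, move their first nodes above level $\ell$ one after another, preserving their order in the enumeration of $T$. This gives (D).
\end{proof}

\subsection{Control and a pigeonhole lemma}

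\begin{lemma}\label{hyp}
Conditions (A) and (D) imply the hypotheses of Proposition \ref{control}.
\end{lemma}

\begin{proof}
By (A), a sequence in $E$ which is supported on successive finite sets of levels and has bounded partial sums cannot have norms bounded away from zero.

Bounded completeness goes back to \cite{BHO}; here is a proof. Let $x:T\to\R$ satisfy $\sup_p\|P_px\|<\infty$, and let $\tau_\ell$ be the supremum \eqref{norm} restricted to segments starting at levels $\ge\ell$. Then $\tau_\ell\to0$, for otherwise families of segments on successive sets of levels would produce a forbidden sequence. For $\ell\le p<q$ we have $\|P_qx-P_px\|\le2\tau_\ell+2^\ell\tau_p$, since at most $2^\ell$ disjoint segments start below level $\ell$. So $(P_px)$ converges.

Suppose that $w\in Z$ is not a limit of finitely supported functions. Then there are $\delta>0$ and disjoint finite sets $F_j\subseteq\Gamma$ with $\|w\one_{F_j}\|_{(0)}>\delta$. By (D) there are families $\sR_j$ of disjoint rays in the branches of $F_j$, starting as late as we like, with $\|\sum_{R\in\sR_j}w(R)e_R\|>\delta/C$. Start $\sR_j$ after the earlier families have started and the branches of $F_1\cup\dots\cup F_j$ have separated. Then all the rays are disjoint, so these vectors have partial sums bounded by $\|w\|_{(0)}$. This is again a forbidden sequence.
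\end{proof}

\begin{lemma}\label{pigeon}
Assume (A) and (D), and let $L,\ep>0$. There is $r$ such that, for every $M$ and every $L$-Lipschitz $f:[\N]^M\to X$, fewer than $r$ indices $i$ satisfy $\nu(z_i(f))>\ep$.
\end{lemma}

\begin{proof}
Take $r$ from (A) for $K=C(L+1)/\ep$, and suppose that $J$ is a set of $r$ such indices. Write $z_i=z_i(f)$. For $i\in J$ choose a finite $F_i\subseteq\Gamma$ with $\|\hat z_i\one_{F_i}\|_{(0)}>\ep$. By (D), for each $\ell$ there are disjoint rays $R^\ell_{i,b}\subseteq b$, $b\in F_i$, starting at levels $\ge\ell$, such that
\[
v_i^\ell=\sum_{b\in F_i}z_i(b)\,e_{R^\ell_{i,b}}\quad\text{satisfies}\quad\|v_i^\ell\|>\ep/C.
\]
Order the variables as $\ell_1,n_1,p_1,m_1,\dots,\ell_M,n_M,p_M,m_M$, and let $S_{i,b}$ be the part of $R=R^{\ell_i}_{i,b}$ on the levels $\le p_i$. Almost always these segments are nonempty and pairwise disjoint.

The limit of $S_{i,b}(f(\vn)-f(\vm))$ in the variables from $p_i$ on is
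\[
R(\Delta_if(\vn))+R\big(f_{i-1}(\vn)-f_{i-1}(\vm)\big).
\]
As $n_i\to\sU$, the first term has the same limit as $b(\Delta_if(\vn))$. The second does not depend on $n_i$ and tends to zero as $\ell_i\to\infty$. Thus $\Lim S_{i,b}(f(\vn)-f(\vm))=z_i(b)$. The number of segments is fixed, so \eqref{norm} gives
\[
\Lim\Big\|\sum_{i\in J}v_i^{\ell_i}\Big\|\le L.
\]
Hence the $\ell_i$ can be chosen in turn, each arbitrarily large, so that this norm is below $L+1$. The vectors $(C/\ep)v_i^{\ell_i}$ contradict the choice of $r$.
\end{proof}

\subsection{Proof of Theorem \ref{tree}}
Suppose that (D) holds and that the graphs embed equi-coarsely. Given $k$, take $r$ from Lemma \ref{pigeon} for $L=\omega(1)$ and $\ep=1/k$, and let $f$ be the embedding of $[\N]^{rk}$. On one of $r$ consecutive intervals of length $k$ we have $\nu(z_i(f))\le1/k$ throughout. Lemma \ref{hyp} and Propositions \ref{control} and \ref{apply}(ii) give $\rho(k)\le2\omega(1)+2$ for every $k$, a contradiction.

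Suppose now that (D) fails, and fix $k$. There are a finitely supported $w$ and a level $\ell$ with $\|w\|_{(0)}=1$ and $\|w\|_{(\ell)}\le1/k$. Let $F$ be the support of $w$. Choose a family $\sR$ of disjoint rays in branches of $F$ with $\|\sum_{R\in\sR}w(R)e_R\|\ge1/2$. Increase $\ell$ so that by level $\ell$ these rays have started and the branches of $F$ have separated. Let $u_{b,p}\in X$ be the unit vector at the node of $b$ on level $\ell+p$, and put
\[
f(\vn)=\sum_{i=1}^k\sum_{b\in F}w(b)\,u_{b,n_i},\qquad x=f(\vn)-f(\vm).
\]
Cutting the rays of $\sR$ at level $\ell+p$ and using \eqref{metric}, we get
\[
\|x\|\ge\tfrac12\max_p\big||\vn\cap[1,p]|-|\vm\cap[1,p]|\big|\ge\tfrac14\dK(\vn,\vm).
\]

For the upper bound, let $\vn,\vm$ be adjacent, and consider disjoint segments $S$ with $S(x)\ne0$. On the levels $\ge\ell$ each of them meets exactly one $b\in F$, and $|S(x)|\le|w(b)|$ by \eqref{metric}. Those which start below level $\ell$ belong to distinct branches $b$. Redirected along these branches they become disjoint rays, so they contribute at most $\|w\|_{(0)}=1$ to \eqref{norm}. Each of the others starts on its branch $b$, and there are at most $2k$ of them for each $b$, since $x$ has at most $2k$ nonzero coordinates there. Divide them into $2k$ groups with at most one segment per branch. Each group contributes at most $\|w\|_{(\ell)}\le1/k$. Thus $\Lip(f)\le3$. \qed

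\subsection{Condition (D) cannot be omitted}

\begin{example}\label{example}
In the binary tree let $A_p=\{0^p1\sigma:\sigma\in\{0,1\}^p\}$ for $p\ge1$. Let $E$ be the $\ell_2$-sum of the spaces $\ell_1(A_p)$ and of the lines $\R e_t$ for all other nodes $t$. This is a reflexive space with a normalized $1$-unconditional basis. The sets $A_p$ are finite, so sufficiently separated blocks satisfy $\|\sum v_j\|^2=\sum\|v_j\|^2$. Hence (A) holds.

Let $w$ be the indicator of the $2^p$ branches $t000\cdots$, $t\in A_p$. Starting the rays on $A_p$ gives $\|w\|_{(0)}\ge2^p$. No proper descendant of a node of $A_p$ lies in any $A_q$, so $\|w\|_{(2p+2)}=2^{p/2}$. Hence (D) fails, and the Kalton graphs equi-Lipschitz embed into $\jt(e_i)$.
\end{example}

This is a counterexample to Theorem 31 of \cite{JKS}. The proof of Lemma 42 there takes a vector supported far out in $T$ to be normed by a representative $\sum S(x)e_S$ supported far out in $E$. In the example, the norming segments start on $A_p$ however far out the vector lies.

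\section{Further questions}

Containing the Kalton graphs does not make a space coarsely universal, as Motakis's quasi-reflexive example in \cite{LPP} shows. So Theorem \ref{tree} leaves open the following case of Question 44 of \cite{JKS}.

\begin{Question}
Can $c_0$ coarsely embed into $\jt(e_i)$ when (A) holds and (D) fails? Does it coarsely embed into the space of Example \ref{example}?
\end{Question}

\begin{thebibliography}{BLPP}

\bibitem[A]{A} I. Aharoni, {\em Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem[BLS]{BLS} F. Baudier, G. Lancien and Th. Schlumprecht, {\em The coarse geometry of Tsirelson's space and applications}, J. Amer. Math. Soc. 31 (2018), 699--717.

\bibitem[BHO]{BHO} S. F. Bellenot, R. Haydon and E. Odell, {\em Quasi-reflexive and tree spaces constructed in the spirit of R. C. James}, Contemp. Math. 85 (1989), 19--43.

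\bibitem[BLPP]{BLPP} B. M. Braga, G. Lancien, C. Petitjean and A. Proch\'azka, {\em On Kalton's interlaced graphs and nonlinear embeddings into dual Banach spaces}, arXiv:1909.12132.

\bibitem[FOSZ]{FOSZ} D. Freeman, E. Odell, B. Sar\i\ and B. Zheng, {\em On spreading sequences and asymptotic structures}, Trans. Amer. Math. Soc. 370 (2018), 6933--6953.

\bibitem[JKS]{JKS} S. Jackson, C. Krause and B. Sar\i, {\em On coarse geometry of separable dual Banach spaces}, arXiv:2501.01561. Statements and numbering refer to the version of January 2025.

\bibitem[K]{K} N. J. Kalton, {\em Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.

\bibitem[KM]{KM} J.-L. Krivine and B. Maurey, {\em Espaces de Banach stables}, Israel J. Math. 39 (1981), 273--295.

\bibitem[LPP]{LPP} G. Lancien, C. Petitjean and A. Proch\'azka, {\em On the coarse geometry of James spaces}, Canad. Math. Bull. 63 (2020), 77--93; arXiv:1805.05171.

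\bibitem[LS]{LS} J. Lindenstrauss and C. Stegall, {\em Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

\bibitem[MMT]{MMT} B. Maurey, V. D. Milman and N. Tomczak-Jaegermann, {\em Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. 77 (1995), 149--175.

\bibitem[S]{S} B. Sar\i, {\em A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.

\end{thebibliography}

\end{document}
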